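# The exact detection threshold of spiked random matrix models, for every prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perry, Wein, Bandeira and Moitra gave second-moment conditions that suffice for contiguity in the spiked Wishart and Wigner models. We give a condition that is necessary and sufficient, up to an arbitrarily small change in signal strength, for an arbitrary prior. It follows from a two-sided formula for the log-likelihood ratio whose additive error is bounded uniformly in the dimension and the prior. For i.i.d. priors with a finite fourth moment, we obtain the exact Wishart threshold for both signs of the spike, and the exact Wigner threshold under non-Gaussian noise.

## 1. Introduction

### 1.1 Models

A spike $x\in\mathbb R^n$ is drawn from a prior $\mu$. We consider the three models of [PWBM], each with a signal strength $t>0$.

- **(W) Wishart.** Fix $\beta\in(-1,\infty)\setminus\{0\}$. The data $Y$ are $N$ independent samples from $\mathcal N(0,I+\beta xx^\top)$. Put $t=N$.
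- **(G) Gaussian Wigner.** $Y=\lambda xx^\top+W/\sqrt n$, where $W$ is GOE with off-diagonal variance 1. Put $t=n\lambda^2$.
- **(NG) General Wigner.** As in (G), but the independent entries $W_{ij}$, $i\le j$, have positive densities $\varphi$ off the diagonal and $\varphi_d$ on it. Let $\ell_\xi=\varphi(\cdot-\xi)/\varphi$ and $\ell^d_\xi=\varphi_d(\cdot-\xi)/\varphi_d$. We assume that, for some nonzero $S\in L^2(\varphi)$,
$$\|\ell_\xi-1-\xi S\|_{L^2(\varphi)}=O(\xi^2),\qquad \|\ell^d_\xi-1\|_{L^2(\varphi_d)}=O(|\xi|)\qquad(\xi\to0).\tag{1}$$
The Fisher information is $F=\|S\|_2^2$. Put $t=Fn\lambda^2$.

Let $\mathbb Q$ be the joint law of $(x,Y)$, let $Q$ be the law of $Y$, and let $P$ be the law of $Y$ when $x=0$. Write $L=dQ/dP$. *Contiguity*, $Q_n\triangleleft P_n$, means that $P_n(A_n)\to0$ implies $Q_n(A_n)\to0$. *Strong detection* means testing $Q_n$ against $P_n$ with both errors tending to zero. Contiguity rules it out.

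### 1.2 Best previous results

**Wishart.** Onatski, Moreira and Hallin [OMH] treated the spherical prior with $\beta>0$. Theorem 5.7 of [PWBM] is a sufficient condition for contiguity under general priors. It leaves a gap even for the Rademacher prior: the PCA threshold is shown to be optimal for $\beta>-0.7$ and suboptimal for $\beta<-0.84$.

For product priors and positive spikes, El Alaoui and Jordan [EJ] proved Gaussian fluctuations of $\log L$ in part of the conjectured region. Choo and Lee [CL] did so for general noise under a second-moment condition.

**Gaussian Wigner.** El Alaoui, Krzakala and Jordan [EKJ] found the exact threshold for bounded i.i.d. priors. It equals the reconstruction threshold.

**General Wigner.** Theorem 4.4 of [PWBM] and the limit theorem of Choo, Han and Lee [CHL] require a bounded, possibly conditioned, second moment. Whether the threshold of [EKJ] is universal is left open in [CHL, §2.3].

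**Free energy.** Replica formulas give $\mathrm{KL}(Q\|P)$ up to $o(n)$ for i.i.d. priors in the Wigner and positively spiked Wishart models [KXZ, BDM+, LM, Mi]. There are extensions to other priors under convergence and concentration hypotheses [CX]. An $o(n)$ error is too large to decide contiguity.

### 1.3 New results

Let $Z\sim\mathcal N(0,I_n)$. The prior enters our formula only through the linear channel $\sqrt s\,x+Z$. Its mean log-likelihood ratio given $x$ is
$$D_x(s)=\mathbb E_Z\log\int\exp\Big((sx+\sqrt sZ)\cdot x'-\tfrac s2|x'|^2\Big)\,d\mu(x').$$
Define
$$\Gamma_t(s)=\begin{cases}s^2/(4t)&\text{in (G) and (NG)},\\[2pt] -\dfrac{s}{2\beta}-\dfrac t2\log\Big(1-\dfrac{s}{\beta t}\Big)&\text{in (W)},\end{cases}$$
with the value $+\infty$ in (W) if $s/(\beta t)\ge1$. Then set
$$\Phi_t(x)=\sup_{s\ge0}\,\{D_x(s)-\Gamma_t(s)\}.$$
This is nonnegative and nondecreasing in $t$. Let $\mathbb B$ be the closed unit ball of $\mathbb R^n$.

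**Theorem 1.** *Consider (W) or (G), and let $\varepsilon\in(0,1)$. There are $c,C>0$, depending only on $\varepsilon$ and $\beta$, such that for all $n$, all $t$, all priors $\mu$ on $\mathbb B$ and all $u\ge0$,*
$$\mathbb Q\Big[(1-\varepsilon)\Phi_{(1-\varepsilon)t}(x)-u\le\log L(Y)\le(1+\varepsilon)\Phi_{(1+\varepsilon)t}(x)+u\Big]\ge1-Ce^{-cu}.$$
*The same holds in (NG) if, $\mu$-almost surely,*
$$\lambda\sqrt n\,\|x\|_\infty^2\le\xi_0,\qquad n\lambda^2\|x\|_4^4\le K_0.\tag{2}$$
*Here $\xi_0>0$ depends on $\varepsilon$ and the noise, $K_0$ is arbitrary, and $C$ also depends on $K_0$ and the noise.*

The theorem extends to a ball of any fixed radius $\rho$, with $\beta\rho^2>-1$ in (W). Indeed, the substitution $(x,\beta,\lambda,s)\mapsto(x/\rho,\beta\rho^2,\lambda\rho^2,s\rho^2)$ preserves both $L$ and $\Phi$. Priors with $|x|\to1$ in probability, as in [PWBM], are therefore covered after conditioning on an event of probability $1-o(1)$.

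**Corollary 2.** *For any sequence $(\mu_n,t_n)$ as in Theorem 1, with $x\sim\mu_n$,*
$$\Phi_{(1+\varepsilon)t_n}(x)\text{ is tight}\ \Longrightarrow\ Q_n\triangleleft P_n\ \Longrightarrow\ \Phi_{(1-\varepsilon)t_n}(x)\text{ is tight},$$
$$\Phi_{(1-\varepsilon)t_n}(x)\to\infty\ \Longrightarrow\ \text{strong detection is possible}\ \Longrightarrow\ \Phi_{(1+\varepsilon)t_n}(x)\to\infty,$$
*where divergence is in probability.*

This is immediate from Theorem 1. Contiguity is equivalent to tightness of $L$ under $Q_n$, and strong detection is equivalent to $L\to\infty$ in $Q_n$-probability. In particular, in (W) with $n/N\to\gamma$, the contiguity threshold of any sequence of priors is exactly $\inf\{\gamma:\Phi_{n/\gamma}(x)\text{ is tight}\}$.

For i.i.d. priors the criterion is explicit. Let $X$ have mean 0, variance 1 and a finite fourth moment. With $Z\sim\mathcal N(0,1)$ independent of $X$, put
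$$\psi(r)=\mathrm{KL}(\sqrt rX+Z\,\|\,Z),\qquad\psi^*(q)=\sup_{r\ge0}\{rq/2-\psi(r)\}.$$

**Theorem 3.** *Let the coordinates of $x$ be independent copies of $X/\sqrt n$.*

1. *In (W) with $n/N\to\gamma\in(0,\infty)$, contiguity holds if $\gamma>\gamma_c$ and strong detection is possible if $\gamma<\gamma_c$, where*
$$\gamma_c=\sup_{0<q\le1}\frac{\beta q-\log(1+\beta q)}{2\psi^*(q)}.$$
2. *In (NG), and in (G) with $F=1$, contiguity holds if $F\lambda^2<\lambda_c^2$ and strong detection is possible if $F\lambda^2>\lambda_c^2$, where $\lambda_c^2=\inf_{r>0}r^2/(4\psi(r))$.*

As in [PWBM], model (W) outputs a failure symbol on the $o(1)$-probability event that its covariance is invalid.

The proof shows that the PCA threshold $\gamma=\beta^2$ is optimal exactly when
$$\psi(r)\le\frac12\int_0^r\frac{z\,dz}{1-\beta z}\qquad\text{for all }r\ge0\text{ with }\beta r<1.$$
This closes the Rademacher gap, with $\psi(r)=\mathbb E\log\cosh(r+\sqrt rZ)-r/2$. A numerical evaluation, not used below, puts the transition at $\beta\approx-0.81$.

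To my knowledge, Theorem 1 and Corollary 2 are new in all three models. Theorem 3 gives the first exact detection thresholds for general i.i.d. priors in (W) and (NG). We do not treat the critical window or the limiting law of $\log L$.

**Method and credit.** We replace $\mathbb E_PL^2$ by $\mathbb E_PL^{1\pm a}$ with $a$ small. Adding a linear channel to obtain a Hamilton–Jacobi equation is Mourrat's approach [Mo]. Our lower bound on $L$ is a Guerra-type interpolation, as in [KXZ]. Non-integer moments of spin glass partition functions were studied by Talagrand [Ta].

The key point here is that, for the exponent $1+a$, one second derivative controls the entire variance of the overlap. A maximum principle then gives an $O(1)$ error with no concentration hypothesis on the prior.

## 2. Reduction to two moment estimates

### 2.1 Preliminaries

For $q\in[0,1]$ let $\Psi(q)=q^2/4$ in (G) and (NG), and $\Psi(q)=\frac12(\beta q-\log(1+\beta q))$ in (W). Extend $\Psi$ to a $C^2$ function on $[0,\infty)$ with $\Psi''$ constant on $[1,\infty)$. Then $\Psi(0)=\Psi'(0)=0$, and $\Psi''$ lies between two positive constants.

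The function $\sup_{q\ge0}\{sq/2-t\Psi(q)\}$ equals $\Gamma_t(s)$ for $s\le2t\Psi'(1)$. Beyond that point both have slope at least $1/2$, wherever finite.

Also, $s|x|^2/2-D_x(s)$ is the divergence of the linear channel's output law given $x$ from its marginal law. By data processing it is nondecreasing in $s$, so $D_x(s)-s/2$ is nonincreasing. Hence the supremum defining $\Phi_t$ is attained in $[0,2t\Psi'(1)]$.

Thus, without changing $\Phi_t$, in Sections 2–6 we redefine
$$\Gamma_t(s)=\sup_{q\ge0}\{sq/2-t\Psi(q)\}.$$
The maximizer is $2\Gamma_t'(s)\asymp s/t$. With constants depending only on $\Psi$,
$$\Gamma_t(s)\asymp s^2/t,\qquad\Gamma_t''\le C/t,\qquad\partial_t\Gamma_t=-\Psi(2\Gamma_t').\tag{3}$$
It follows that $\partial_t\log\Gamma_t\le-b_0/t$ for some $b_0>0$, so
$$\Gamma_{t'}\le(t/t')^{b_0}\,\Gamma_t\qquad(t'\ge t).\tag{4}$$

Let $\nu$ be the restriction of $\mu$ to a set $A$ of positive measure. We do not normalize $\nu$. Let $L_\nu\le L$ be the integral against $\nu$ of the likelihood ratio given $x$. For every event $E$,
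$$\mathbb Q(x\in A,\ Y\in E)=\mathbb E_P[L_\nu1_E].\tag{5}$$
With $B$ a standard Brownian motion in $\mathbb R^n$, define
$$\Lambda_s=\int e^{B_s\cdot x-s|x|^2/2}d\nu(x),\qquad I_p=\frac{\log\mathbb E_PL_\nu^p}{p-1},\qquad J_p(s)=\frac{\log\mathbb E\Lambda_s^p}{p-1}.$$

**Proposition A.** *For $\eta\in(0,1)$ and every sufficiently small $a>0$, there is $C$ such that*
$$I_{1+a}\le\sup_s\{J_{1+a}(s)-\Gamma_{(1+\eta)t}(s)\}+C,$$
$$I_{1-a}\ge\sup_s\{J_{1-a}(s)-\Gamma_{(1-\eta)t}(s)\}-C.$$
*In (NG) we assume (2), with $\xi_0$ small in terms of $\eta$, $a$ and the noise. Neither $C$ nor the range of $a$ depends on $n,t,\nu$.*

**Proposition B.** *Let $0<a\le1/24$ and $T>0$, and suppose $\Phi_T\le K$ on $A$. Then for all $s\ge0$,*
$$J_{1+a}(s)\le(1+C_0a)(K+\Gamma_T(s)),$$
$$J_{1-a}(s)\ge\inf_{x\in A}\max_{s'\le s}D_x(s')-C_0a(K+\Gamma_T(s))-C_a.$$
*Here $C_0$ depends only on $\Psi$, and $C_a$ only on $a$.*

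### 2.2 Proof of Theorem 1

We take $\eta=\varepsilon/2$ and ignore $\mu$-null sets.

**Upper bound.** Let $T=(1+\varepsilon)t$. By (4), we can choose $a$ so small that $C_0a\le\varepsilon/3$ and $(1+C_0a)\Gamma_T\le\Gamma_{(1+\eta)t}$. For an integer $k\ge1$, take $A=\{k-1\le\Phi_T<k\}$. The propositions give
$$I_{1+a}\le(1+\varepsilon/3)k+C.$$
If $x\in A$ and $\log L>(1+\varepsilon)\Phi_T(x)+u$, then
$$\log L_\nu>(1+2\varepsilon/3)k+u/2-2\qquad\text{or}\qquad L_\nu\le e^{-\varepsilon k/3-u/2}L.$$
By (5) and Markov's inequality, the first alternative occurs together with $x\in A$ with probability at most $Ce^{-a(\varepsilon k/3+u/2)}$. By (5) and $\mathbb E_PL=1$, the corresponding bound for the second is $e^{-\varepsilon k/3-u/2}$. Sum over $k$.

**Lower bound.** Let $T=(1-\varepsilon)t$. By (4), there is $\sigma\in(0,\varepsilon/2]$ with $\Gamma_{(1-\eta)t}\le(1-2\sigma)\Gamma_T$. Choose $a$ small with $C_0a\le\sigma$, and define $s_j$ by $\Gamma_T(s_j)=j$. The sets
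$$A_{k,j}=\Big\{x:\ k-1\le\Phi_T(x)<k,\ \ \max_{s\le s_j}D_x(s)\ge k+j-2\Big\},\qquad k,j\ge1,$$
cover $\mathbb B$: choose $j$ so that a maximizer in $\Phi_T(x)$ lies in $[s_{j-1},s_j)$.

For $A=A_{k,j}$, the propositions at $s=s_j$ give $I_{1-a}\ge(1-\sigma)k+\sigma j-C$. Using $L_\nu\le L$ and (5),
$$\mathbb Q\big(x\in A,\ \log L<(1-\varepsilon)k-u\big)\le e^{a((1-\varepsilon)k-u)}\,\mathbb E_PL_\nu^{1-a}\le Ce^{-a(\sigma k+\sigma j+u)}.$$
Sum over $k$ and $j$. ∎

## 3. The information in one Wishart sample

Let $\pi$ be a probability measure on $\mathbb B$ with mean $m$ and covariance $\Sigma$. Let $R=x\cdot x'$ for independent $x,x'\sim\pi$, and put
$$q=\mathbb ER=|m|^2,\qquad v=\operatorname{Var}R=\|\Sigma\|_F^2+2m^\top\Sigma m.$$
With $\delta=1/(2\max(1,|\beta|))$, put $w=\sup_{e\in\mathbb B}\pi(|e\cdot x|>\delta)$.

Let $g_x$ be the density of $\mathcal N(0,I+\beta xx^\top)$ relative to $\mathcal N(0,I)$, and let $g_\pi=\int g_x\,d\pi$. Define
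$$h_p(\pi)=\frac{\mathbb Eg_\pi^p-1}{p-1}.$$
Expectations and norms of functions of the sample refer to standard Gaussian measure.

**Lemma 4.** *For $\eta\in(0,1)$ and every sufficiently small $a>0$, there are $C$ and $c\in(0,1)$, depending only on $\beta,\eta,a$, such that*
$$h_{1-a}(\pi)\ge(1-\eta)\Psi(q),$$
$$h_{1+a}(\pi)\le(1+\eta)\Psi(q)+Cv+Cw^c\,1\{q\le\delta^2/8\}.$$

**Proof.** *Step 1: the lower bound.* Let
$$f(y)=\log g_m(y)=-\tfrac12\log(1+\beta q)+\frac{\beta(m\cdot y)^2}{2(1+\beta q)}.$$
For a unit vector $e$ parallel to $m$, we have $|f|\le Cq(1+(e\cdot y)^2)$. Hence, uniformly in $x\in\mathbb B$ and for small $|\theta|$,
$$\mathbb E[g_xe^{\theta f}]=1+\theta\,\mathbb E[g_xf]+O(\theta^2q^2),\qquad \mathbb E[g_xf]=\Psi(q)+\frac{\beta^2((x\cdot m)^2-q^2)}{2(1+\beta q)}.$$
Thus $\mathbb E[g_\pi f]\ge\Psi(q)=\mathbb E[g_mf]$. The weighted AM–GM inequality gives
$$g_\pi^{1-a}\le(1-a)g_\pi e^{-af}+ag_me^{-af}.$$
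So $\mathbb Eg_\pi^{1-a}\le1-a\Psi(q)+O(a^2q^2)$. Since $\Psi(q)\asymp q^2$, the first claim follows. The same expansion gives, for small $a$,
$$(\mathbb Eg_m^{1+a}-1)/a\le(1+\eta/2)\Psi(q).\tag{6}$$

*Step 2: Hermite expansions.* Let $g$ be the density of $\mathcal N(0,1+\beta)$ relative to $\mathcal N(0,1)$. Fix $p_0\in(1,2]$ with $g\in L^{p_0}$, and take $p=1+a<p_0$ with $a\le\eta/4$. For a function $f$ of one variable, define
$$\mathcal T_xf(y)=\mathbb E_{\zeta\sim\mathcal N(0,1)}f\big(x\cdot y+\sqrt{1-|x|^2}\,\zeta\big),\qquad\mathcal T_\pi=\int\mathcal T_x\,d\pi.$$
These operators are $L^p$ contractions, and $\mathcal T_xg=g_x$. If $f=\sum\hat f_kH_k\in L^2$ in the orthonormal Hermite basis, then
$$\mathbb E[\mathcal T_xf\,\mathcal T_{x'}f]=\kappa_f(x\cdot x'),\qquad\kappa_f(r)=\sum_k\hat f_k^2r^k.$$

*Step 3: small $q$.* The function $g$ is even, with $\hat g_0=1$ and $\hat g_2=\beta/\sqrt2$. The map $\Pi f=f-\hat f_0-\hat f_2H_2$ is bounded on $L^p$. For $M>0$, split $g=g^{(1)}+g^{(2)}$ with $g^{(1)}=\min(g,M)$. Then
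$$g_\pi=1+z_0+z_1+z_2,\qquad z_0=\hat g_2\mathcal T_\pi H_2,\qquad z_i=\mathcal T_\pi\Pi g^{(i)}\quad(i=1,2).$$
We have $\mathbb Ez_0^2=\beta^2(q^2+v)/2$. Since $z_0$ is a quadratic polynomial, Gaussian hypercontractivity gives $\mathbb Ez_0^4\le C(q^4+v)$.

For standard Gaussians $\zeta,\zeta'$ with correlation $\delta$,
$$\kappa_{g^{(1)}}(\delta)\le\mathbb E[g(\zeta)g(\zeta')]=(1-\beta^2\delta^2)^{-1/2}\le2.$$
Also $\kappa_{g^{(1)}}(1)\le M$, and $\Pi g^{(1)}$ contains only even degrees at least 4. Splitting according to whether $|R|\le\delta$ gives
$$\mathbb Ez_1^2\le2\delta^{-4}\,\mathbb ER^4+Mw\le C(q^4+v)+Mw.$$
Finally, $\mathbb E|z_2|^p\le C\|g^{(2)}\|_p^p\le CM^{p-p_0}$.

Let $\phi(z)=(z^p-1-p(z-1))/a$, so that $h_p(\pi)=\mathbb E\phi(g_\pi)$. We claim the pointwise bound
$$\phi(1+z_0+z_1+z_2)\le(1+\eta/4)\tfrac p2z_0^2+C(z_0^4+z_1^2+|z_2|^p).$$
If $\max|z_i|$ is below a small constant, this follows from $\phi(z)\sim\frac p2(z-1)^2$ and Young's inequality. Otherwise it follows from $\phi(z)\le C|z-1|^p$, which holds for $z\ge0$.

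Take $M=w^{-1/2}$, or let $M\to\infty$ if $w=0$. We obtain
$$h_p(\pi)\le(1+\eta/4)^2\beta^2q^2/4+C(q^4+v+w^c).$$
Since $\Psi(q)\sim\beta^2q^2/4$, the second claim holds for $q\le q_0$, for some constant $q_0\in(0,\delta^2/8]$.

*Step 4: $q>q_0$.* Both $R$ and $x\cdot m=\mathbb E[R\mid x]$ have mean $q$ and variance at most $v$. For a polynomial $f$, Taylor's theorem therefore gives
$$\|\mathcal T_\pi f-\mathcal T_mf\|_2^2=\mathbb E\kappa_f(R)-2\mathbb E\kappa_f(x\cdot m)+\kappa_f(q)\le C_fv.$$
Hence $\|g_\pi-g_m\|_p\le2\|g-f\|_p+\sqrt{C_fv}$. Polynomials are dense in $L^p$, so $\|g_\pi-g_m\|_p\to0$ as $v\to0$, uniformly in $n$ and $\pi$.

By (6), there is therefore $v_0>0$ such that $h_p(\pi)\le(1+\eta)\Psi(q)$ whenever $q>q_0$ and $v\le v_0$. For $v>v_0$, use $h_p(\pi)\le\|g\|_p^p/a\le Cv$. ∎

In model (G) we define instead $h_p(\pi)=p(q^2+v)/4$. Lemma 4 then holds for $a\le\eta$, without the term involving $w$.

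## 4. Proposition A for (W) and (G)

### 4.1 Interpolation

In (G), let $\mathcal L_t(x)=\exp(\frac12x^\top W_tx-t|x|^4/4)$, where $W_t$ is a matrix Brownian motion with $W_1$ GOE. In (W), let $\mathcal L_t(x)=\prod_{i\le N_t}g_x(y_i)$, where the $y_i$ are independent standard Gaussian vectors and $N_t$ is an independent rate-one Poisson process. With $B$ independent of these, put
$$L_{t,s}=\int\mathcal L_t(x)e^{B_s\cdot x-s|x|^2/2}d\nu(x),\qquad G(t,s)=\frac{\log\mathbb EL_{t,s}^p}{p-1}.$$
Then $G(0,s)=J_p(s)$, and in (G) we have $G(t,0)=I_p$.

In (W), the $p$-th moment of the likelihood ratio is nondecreasing in the number of samples for $p>1$, and nonincreasing for $p<1$, by Jensen's inequality. For a Poisson variable of integer mean $N$, the events "at least $N$" and "at most $N$" both have probability bounded below by an absolute constant. In either case $\mathbb E_PL_\nu^p\le C\,\mathbb EL_{N,0}^p$. So it suffices to prove Proposition A with $G(t,0)$ in place of $I_p$.

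Let $\pi$ be the random probability measure obtained by normalizing the integral defining $L_{t,s}$. Let $m,\Sigma,q,v,w$ be its statistics from Section 3. Write $\widetilde{\mathbb E}$ and $\widetilde{\operatorname{Var}}$ for mean and variance under the law tilted by $L_{t,s}^p/\mathbb EL_{t,s}^p$.

In the variable $s$, Itô's formula gives the usual filtering equations
$$dL_{t,s}=L_{t,s}\,m\cdot dB,\qquad dm=\Sigma(dB-m\,ds).$$
The drift of $L_{t,s}^p$ is therefore $\binom p2L_{t,s}^pq$. The drift of $L_{t,s}^pq$ is
$$L_{t,s}^p\Big[\|\Sigma\|_F^2+2(p-1)m^\top\Sigma m+\tbinom p2q^2\Big].$$
For the $t$-derivative, use Itô's formula in (G). In (W), note that a new sample $y$ multiplies $L_{t,s}$ by $g_\pi(y)$. We obtain
$$\partial_sG=\tfrac p2\,\widetilde{\mathbb E}q,\qquad\partial_tG=\widetilde{\mathbb E}h_p(\pi),\tag{7}$$
$$\partial_s^2G=\tfrac p2\Big[\widetilde{\mathbb E}\big(\|\Sigma\|_F^2+2(p-1)m^\top\Sigma m\big)+\tbinom p2\widetilde{\operatorname{Var}}\,q\Big].$$
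The quantities $m,\Sigma,h_p(\pi)$ are bounded, and $L_{t,s}$ has locally bounded moments of some order greater than $\max(1,p)$. This justifies taking expectations, and shows that the derivatives are continuous up to the boundary.

For $p=1+a\le2$, we conclude that
$$\partial_s^2G\ge\tfrac a4\big(\widetilde{\mathbb E}v+\widetilde{\operatorname{Var}}\,q\big).\tag{8}$$
In particular $G(0,\cdot)$ is convex, so it lies above its tangent at zero. Applied to any probability measure $\pi'$ on $\mathbb B$ with mean $m'$, this reads
$$\mathbb E\Big(\int e^{B_z\cdot x-z|x|^2/2}d\pi'(x)\Big)^p\ge e^{paz|m'|^2/2}\qquad(z\ge0).\tag{9}$$

### 4.2 The exponent $p=1-a$

By (7) and Lemma 4,
$$\frac d{d\tau}G(\tau t,(1-\tau)s)\ge\widetilde{\mathbb E}\big[(1-\eta)t\Psi(q)-sq/2\big]\ge-\Gamma_{(1-\eta)t}(s).$$
Integrating over $\tau\in[0,1]$ gives the second inequality of Proposition A.

### 4.3 The exponent $p=1+a$

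Fix $t_0>0$. On $[0,t_0]\times[0,\infty)$ define
$$T(t)=(1+2\eta)t_0-(1+\eta)t\ge\eta t_0,\qquad H(t,s)=G(t,s)-\Gamma_{T(t)}(s)-C_1t/t_0.$$
The function $H$ attains its maximum, because $\partial_sG\le p/2$ while $\Gamma$ grows quadratically. We show that, for a large constant $C_1$, the maximum occurs at $t=0$. The constants $C$ below do not depend on $C_1$.

Suppose $(t,s)$ is a maximizer with $t>0$. Then $\partial_tH\ge0$, $\partial_sH=0$ and $\partial_s^2H\le0$. The last two statements hold even at $s=0$, since $\partial_sG\ge0=\Gamma_{T(t)}'(0)$.

Put $\bar q=\widetilde{\mathbb E}q$. By (3), (7) and (8),
$$2\Gamma_{T(t)}'(s)=p\bar q,\qquad\widetilde{\mathbb E}v+\widetilde{\operatorname{Var}}\,q\le C/t_0.\tag{10}$$
In (W) we also need
$$\widetilde{\mathbb E}\big[w^c\,1\{q\le\delta^2/8\}\big]\le C/t_0.\tag{11}$$
If $\bar q>\delta^2/4$, this follows from (10) and Chebyshev's inequality. Otherwise, maximality and (3) give, for every $z\ge0$,
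$$G(t,s+z)-G(t,s)\le\Gamma_{T(t)}(s+z)-\Gamma_{T(t)}(s)\le pz\delta^2/8+Cz^2/t_0.$$
For $e\in\mathbb B$, the measure $\pi$ conditioned on $\{e\cdot x>\delta\}$ has mean of norm at least $\delta$. The supremum of the masses of these caps is at least $w/2$. Condition on the data up to $(t,s)$, restrict the integral to a cap, and apply (9). This gives
$$\mathbb EL_{t,s+z}^p\ge\mathbb E\big[L_{t,s}^p(w/2)^p\big]\,e^{paz\delta^2/2}.$$
The last two displays imply
$$\widetilde{\mathbb E}(w/2)^p\le\exp\big(a(-3z\delta^2/8+Cz^2/t_0)\big).$$
Take $z$ to be a small multiple of $t_0$. By Jensen's inequality, $\widetilde{\mathbb E}w^c\le Ce^{-c't_0}\le C/t_0$. This proves (11).

Since $\Psi''$ is bounded, $\widetilde{\mathbb E}\Psi(q)\le\Psi(\bar q)+C\,\widetilde{\operatorname{Var}}\,q$. Lemma 4, (7), (10) and (11) now give $\partial_tG\le(1+\eta)\Psi(\bar q)+C/t_0$. By (3),
$$\partial_tH=\partial_tG-(1+\eta)\Psi(p\bar q)-C_1/t_0\le(C-C_1)/t_0.$$
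This is a contradiction when $C_1>C$. Therefore
$$G(t_0,0)\le\sup_s\{J_p(s)-\Gamma_{(1+2\eta)t_0}(s)\}+C_1.$$
Replacing $\eta$ by $\eta/2$ finishes the proof. ∎

## 5. Proposition A for (NG)

Let $p=1\pm a\in[1/2,2]$ and $F'=(1\pm\eta)F$, with matching signs. Let $L'_\nu$ be the likelihood ratio in model (G) at strength $(1\pm\eta)t$. It suffices to prove
$$\mathbb E_PL_\nu^p\le C\,\mathbb E(L'_\nu)^p,\tag{12}$$
then apply Section 4 and replace $\eta$ by $\eta/3$. We use Lindeberg replacement, with a small weight on the prior that absorbs each error.

The signal in $\sqrt nY_{ij}$ is $\xi_{ij}=\lambda\sqrt n\,x_ix_j\in[-\xi_0,\xi_0]$. Realize the Gaussian model with the same signals, and with noise variance $1/F'$ off the diagonal and $2/F'$ on it. Its off-diagonal likelihood ratio $\ell'_\xi$ satisfies (1) with Fisher information $F'$.

Let $\langle\cdot\rangle$ denote the average under any probability measure on $[-\xi_0,\xi_0]$. Put $b=\langle\xi\rangle$ and $z=\langle\xi^4\rangle$. By (1), $\langle\ell_\xi\rangle=1+bS+r$ with $\|r\|_2^2\le Cz$.

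For $y\ge-1$,
$$\big|(1+y)^p-1-py-\tbinom p2y^2\big|\le C\omega(y),\qquad\omega(y)=\min(y^2,|y|^3).$$
Moreover $\omega(y+y')\le8\omega(y)+8\omega(y')$, and $\mathbb E\omega(bS)=o(b^2)$ by dominated convergence. Using $\mathbb E\langle\ell_\xi\rangle=1$ and Young's inequality, for each $\tau>0$ and all sufficiently small $\xi_0$ we get
$$\big|\mathbb E\langle\ell_\xi\rangle^p-1-\tbinom p2Fb^2\big|\le\tau b^2+C_\tau z.\tag{13}$$
The same holds for $\ell'$ and $F'$. Choose $\tau=\frac12\binom p2(F'-F)>0$.

Now reweight the measure by $1-\kappa\xi^4$, where $\kappa\xi_0^2\le1/2$ and $\xi_0\le1$. Its mass becomes $1-\kappa z\ge1/2$. After normalization, its fourth moment is at most $2z$ and its mean has moved by at most $4\kappa\xi_0z$. So $b^2$ has changed by at most $4z$. By (13),
$$\mathbb E\langle(1-\kappa\xi^4)\ell_\xi\rangle^p\le(1-\kappa z)^p\big(\mathbb E\langle\ell'_\xi\rangle^p+C_2z\big),$$
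where $C_2$ does not depend on $\kappa$ or $\xi_0$. Take $\kappa\ge4C_2$, and then take $\xi_0$ small enough that also $\mathbb E\langle\ell'_\xi\rangle^p\ge1/2$. We obtain
$$\mathbb E\langle(1-\kappa\xi^4)\ell_\xi\rangle^p\le\mathbb E\langle\ell'_\xi\rangle^p.\tag{14}$$

For a diagonal entry, the $p$-th moment is $1+O(\langle\xi^2\rangle)$ in both models. The same argument gives (14) with the weight $1-\kappa\xi^2$, after enlarging $\kappa$ if necessary.

By homogeneity, these inequalities hold for all finite measures. Apply them to one entry at a time, conditionally on all the other entries. By (2), the product of all the weights is at least
$$\exp\Big(-2\kappa\sum_{i<j}\xi_{ij}^4-2\kappa\sum_i\xi_{ii}^2\Big)\ge e^{-2\kappa(K_0^2+K_0)}.$$
This proves (12). ∎

## 6. Proof of Proposition B

We use the Maurey–Pisier inequality [Pi]. For a standard Gaussian vector $Z$, a smooth Lipschitz function $f$, and real $\theta$,
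$$\mathbb Ee^{\theta(f(Z)-\mathbb Ef(Z))}\le\mathbb E\exp\big(c_0\theta^2|\nabla f(Z)|^2\big),\qquad c_0=\pi^2/8<5/4.$$

Write $p=1+a$, $J=J_{1+a}$ and $\Gamma=\Gamma_T$. Let $\mathbb E_x$ denote expectation when $B$ has drift $x$. For every nonnegative functional $U$ of the path up to time $s$, Girsanov's theorem gives
$$\int_A\mathbb E_xU\,d\mu(x)=\mathbb E[\Lambda_sU].\tag{15}$$
Let $d_x=\mathbb E_x\log\Lambda_s\le D_x(s)$. Let $m_s$ be the mean of the normalized measure in the integral $\Lambda_s$, and put $V=s|m_s|^2$. Writing $B_s=sx+\sqrt sZ$, we have $|\nabla_Z\log\Lambda_s|^2=V$. Therefore
$$\mathbb E_x\Lambda_s^{\pm a}\le e^{\pm ad_x}\,\mathbb E_xe^{c_0a^2V}.\tag{16}$$

We control $V$ by the moment at time $2s$. By (9), applied conditionally at time $s$,
$$\mathbb E[\Lambda_s^pe^{paV/2}]\le\mathbb E\Lambda_{2s}^p.$$
Put $r=(1-3ap)/(1-3a)\in[0,1]$, so that $\mathbb E\Lambda_s^r\le1$. Hölder's inequality gives
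$$\mathbb E[\Lambda_se^{3a^2V/2}]\le\big(\mathbb E[\Lambda_s^pe^{paV/2}]\big)^{3a}(\mathbb E\Lambda_s^r)^{1-3a}\le e^{3a^2J(2s)}.\tag{17}$$

**First inequality.** On $A$ we have $d_x\le K+\Gamma(s)$. Combining (15), (16) and (17),
$$J(s)\le K+\Gamma(s)+3aJ(2s).$$
Iterate this bound. The remainder vanishes in the limit, because $J(s)\le ps/2$ by (7) and $6a<1$. By (3), $\Gamma(2^ks)\le C4^k\Gamma(s)$. Since $12a\le1/2$,
$$J(s)\le\sum_{k\ge0}(3a)^k\big(K+\Gamma(2^ks)\big)\le(1+C_0a)(K+\Gamma(s)).$$

**Second inequality.** Let $\Lambda^*$ be the maximum over $[0,s]$ of the martingale defined like $\Lambda$, but with the full prior $\mu$. Doob's inequality gives $\Pr(\Lambda^*>y)\le1/y$. Hence $\mathbb E(\Lambda^*)^\theta\le1/(1-\theta)$ for $0<\theta<1$.

Put
$$\Delta_x=\max_{s'\le s}D_x(s')-d_x\le\mathbb E_x\log(\Lambda^*/\Lambda_s).$$
By Jensen's inequality, (15) and Hölder's inequality,
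$$\int_Ae^{\Delta_x/2}d\mu\le\mathbb E(\Lambda_s\Lambda^*)^{1/2}\le(\mathbb E\Lambda_s^p)^{\frac1{2p}}\big(\mathbb E(\Lambda^*)^{\frac p{2p-1}}\big)^{\frac{2p-1}{2p}}\le C_ae^{aJ(s)/(2p)}.$$
Let $d=\inf_{x\in A}\max_{s'\le s}D_x(s')$. By (15), (16) and Hölder's inequality again,
$$\mathbb E\Lambda_s^{1-a}\le e^{-ad}\Big(\int_Ae^{\Delta_x/2}d\mu\Big)^{2a}\Big(\mathbb E\big[\Lambda_se^{c_0a^2V/(1-2a)}\big]\Big)^{1-2a}.$$
Since $c_0/(1-2a)\le3/2$, (17) applies to the last factor. Thus
$$J_{1-a}(s)\ge d-\tfrac apJ(s)-3a(1-2a)J(2s)-C_a.$$
Insert the first inequality at $s$ and at $2s$, and enlarge $C_0$. ∎

This completes the proof of Theorem 1.

## 7. Proof of Theorem 3

We return to the closed form of $\Gamma$ in Section 1.3. It satisfies $\Gamma_{n\alpha}(nr)=n\Gamma_\alpha(r)$. Put
$$\alpha=\lim t_n/n,\qquad\alpha_c=\sup\{\alpha'>0:\ \psi\le\Gamma_{\alpha'}\text{ on }[0,\infty)\},\qquad\sup\emptyset=0.$$
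In the Wigner models, $\alpha=F\lambda^2$ and $\alpha_c=\lambda_c^2$.

In (W), $\alpha=1/\gamma$. By the I-MMSE identity [GSV], $\psi$ is convex with slopes in $[0,1/2]$. By Legendre duality, $\psi\le\Gamma_{\alpha'}$ is then equivalent to $\psi^*\ge\alpha'\Psi$ on $[0,1]$. So $\alpha_c=1/\gamma_c$. It remains to show that $\alpha_c$ is the threshold.

Let $f_r(y)=\mathbb Ee^{\sqrt rXy-rX^2/2}$ be the density of $\sqrt rX+Z$ relative to $Z$. Put $d(z,r)=\mathbb E\log f_r(\sqrt rz+Z)$. For $x_i=X_i/\sqrt n$,
$$D_x(nr)=\sum_id(X_i,r),\qquad\mathbb Ed(X,r)=\psi(r),\qquad-\frac r2\le d(z,r)\le\frac{rz^2}2.\tag{18}$$
The lower bound uses $f_r\ge e^{-r/2}$, by Jensen's inequality. The upper bound is nonnegativity of KL divergence.

**Lemma 5.** *If $\psi(r)\le Cr^2$ on $[0,r_0]$, then*
$$\sup_{0<r\le r_0}r^{-2}\,\big|n^{-1}D_x(nr)-\psi(r)\big|\to0\quad\text{in probability}.$$

**Proof.** Write $f=f_r(Z)$ and $\Delta=f-1-\log f\ge0$. Since $f\ge e^{-r_0/2}$, both $\Delta$ and $(\log f)^2$ are at most $C(\sqrt f-1)^2$. Also $\mathbb E(\sqrt f-1)^2\le\psi(r)\le Cr^2$, and $\mathbb E[Z^4\Delta]\le C\,\mathbb E[Z^4(f+1)]\le C$.

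Using $\mathbb E[Z(f-1)]=\sqrt r\,\mathbb EX=0$ and Hölder's inequality,
$$\mathbb E\log f=-\mathbb E\Delta=O(r^2),\qquad\mathbb E[Z\log f]=-\mathbb E[Z\Delta]=O(r^{3/2}),\qquad\|\log f\|_2=O(r).$$
With $b=\sqrt rz$, we have $d(z,r)=\mathbb E[e^{bZ-b^2/2}\log f]$. For $|b|\le1$,
$$e^{bZ-b^2/2}=1+bZ+\tfrac{b^2}2(Z^2-1)+O_{L^2}(|b|^3).$$
For $|b|>1$ we use (18). In both cases,
$$d(z,r)/r^2=k_0(r)+k_1(r)z+k_2(r)z^2+O(e_r(z)),$$
where the $k_i$ are bounded and $e_r(z)=\sqrt r|z|^3+z^41\{rz^2>1\}$.

The error $e_r$ is nondecreasing in $r$, and $\mathbb Ee_r(X)\to0$ as $r\to0$. By the law of large numbers, the supremum in the lemma, restricted to $(0,r_1]$, is at most $C\,\mathbb Ee_{r_1}(X)+o_P(1)$.

On $[r_1,r_0]$ the uniform law of large numbers applies, since $d(z,\cdot)$ is continuous and (18) gives an integrable envelope. Let $r_1\to0$. ∎

Fix $\rho>1$, with $\beta\rho^2>-1$ in (W). Let $E_n$ be the event that $|x|\le\rho$ and, in (NG), that (2) holds with $K_0=2\lambda^2\mathbb EX^4$. The finite fourth moment gives $\mu(E_n)\to1$ for every fixed $\xi_0$.

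Conditioning $\mu$ on $E_n$ changes $Q_n$ by $o(1)$ in total variation. So it suffices to apply Corollary 2 to the conditioned prior. Denote its functions by $\bar D$ and $\bar\Phi$. For each $s$,
$$\bar D_x(s)\le D_x(s)-\log\mu(E_n),\qquad\int_{E_n}e^{D_x(s)-\bar D_x(s)}d\mu\le1.\tag{19}$$
The first inequality is immediate. The second follows from Jensen's inequality and (15) with $A=E_n$.

**Suppose $\alpha>\alpha_c$.** Choose $\alpha'\in(\alpha_c,\alpha)$ and $r$ with $\psi(r)>\Gamma_{\alpha'}(r)$. By (18), (19) and the law of large numbers, $\bar D_x(nr)\ge n\psi(r)-o_P(n)$. Hence $\bar\Phi_{n\alpha'}\to\infty$ in probability, and strong detection is possible.

**Suppose $\alpha<\alpha_c$.** Choose $\alpha<\alpha'<\alpha''<\alpha_c$, and define $r_0$ by $\Gamma_{\alpha'}'(r_0)=\rho^2/2$. As in Section 2.1, the supremum defining $\bar\Phi_{n\alpha'}$ is attained in $[0,nr_0]$. On $[0,r_0]$ we have
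$$\psi(r)\le\Gamma_{\alpha''}(r)\le\Gamma_{\alpha'}(r)-cr^2\le Cr^2.$$
By Lemma 5, with probability $1-o(1)$, $D_x(nr)\le n\Gamma_{\alpha'}(r)$ for all $r\le r_0$. On this event, (19) gives $\bar\Phi_{n\alpha'}\le-\log\mu(E_n)=o(1)$. Corollary 2 now gives $Q_n\triangleleft P_n$. ∎
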